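# Which event structures are unfoldings of finite Petri nets?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Myhill–Nerode characterisation of the unfoldings of finite safe Petri nets. It is stated in terms of isomorphisms between residuals and presupposes no labelling of the events. We deduce that every bounded net has the same unfolding as a finite safe net, and that it is undecidable whether a finitely presented regular event structure is the unfolding of a finite net. We also settle the hyperbolic and confusion-free cases of Thiagarajan's conjecture. Both are false, and in the hyperbolic case we identify the exact missing hypothesis.

## 1. Introduction

An *event structure* is a set $E$ with a partial order $\le$ and an irreflexive symmetric conflict relation $\#$. Each set $[e]=\{f:f\le e\}$ is finite, and $e\#f\le g$ implies $e\#g$. Incomparable events that are not in conflict are *concurrent*, written $e\parallel f$. A *configuration* is a finite, down-closed, conflict-free set. The *domain* of $E$ is the Hasse diagram of its configurations.

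The *residual* $E/c$ of a configuration $c$ consists of the events outside $c$ that conflict with no event of $c$. Its minimal events are *enabled* at $c$. The *degree* of $E$ is the supremum, over $c$, of the number of enabled events. We call $E$ *regular* if it has finite degree and finitely many residuals up to isomorphism.

### Previous results

Every Petri net unfolds to an event structure. For safe nets this is a universal construction [NPW]. For unsafe nets, Lechenne and Paquet [LP], building on [HW, Ko], recover universality by recording the symmetries between tokens or by naming the tokens. We ask which event structures come from *finite* nets, and whether a finite net can break its own symmetries.

Thiagarajan [Th] proved that the unfoldings of finite safe nets are the event structures with a regular trace labelling (see §2). He conjectured that these are all the regular event structures. The best results known to me are as follows.

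* The conjecture holds for conflict-free event structures [NT] and for context-free domains [BDR].
* Chalopin and Chepoi [CC1] disproved it in general. Call $E$ *strongly regular* if its domain is the future of a vertex in the universal cover of a finite, directed, nonpositively curved cube complex. Using Agol's theorem [Ag], they proved the conjecture for such $E$ when the whole cover is Gromov hyperbolic. They left open the general hyperbolic case, the confusion-free case, and decidability.
* The unfoldings of finite safe nets are also characterised by regular nice labellings [Mo] and by finite special cube complexes [CC2]. Like Thiagarajan's, these criteria start from a finite labelling that separates simultaneously enabled events. Finite degree does not guarantee such a labelling [Ch2], even in degree three [DP].
* Every bounded net has the same pomset language as a finite safe net [BW]. Pomset equivalence does not preserve branching.

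### New results

A *shift groupoid* $G$ on $E$ consists of sets $G(c,c')$ of isomorphisms $E/c\to E/c'$, one set for each pair of configurations. It contains the identities and is closed under composition, inverse and restriction. Closure under restriction means that if $g\in G(c,c')$ and $x$ is a configuration of $E/c$, then the restriction of $g$ lies in $G(c\cup x,\,c'\cup gx)$. The *full* shift groupoid contains all isomorphisms between residuals.

We say that $G$ has *finite type* if it has finitely many orbits of configurations and every group $G(c,c)$ is finite.

For configurations $c\subseteq d$, put
$$Q(c,d)=\{e\in E/c:\ e\parallel f\text{ for all }f\in d\setminus c\}.$$
This set lies in both $E/c$ and $E/d$. For $d,d'\supseteq c$, write $d\approx_c d'$ if $Q(c,d)=Q(c,d')$ and some $g\in G(d,d')$ fixes this set pointwise. We say that $G$ has *finite concurrent index* if every $\approx_c$ has finitely many classes.

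**Theorem A.** *For an event structure $E$, the following are equivalent.*

1. *$E$ is the unfolding of a finite safe net.*
2. *$E$ has finite degree and is the unfolding of a finite net, possibly unbounded.*
3. *$E$ has finite degree and a shift groupoid of finite type and finite concurrent index.*

*If all residuals have finite automorphism groups, these conditions hold exactly when $E$ is regular and its full shift groupoid has finite concurrent index.*

**Theorem B.** *For every finite bounded net $N$, there are a finite safe net $N'$ and a folding $N'\to N$ that induces an isomorphism of their unfoldings as occurrence nets.*

Call $E$ *thin* if there is a $\delta$ with the following property. Whenever $x,y$ are configurations of a residual and every event of $x$ is concurrent with every event of $y$, we have $\min(|x|,|y|)\le\delta$. Event structures with hyperbolic domains are thin.

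**Theorem C.** *A thin event structure of finite degree is the unfolding of a finite safe net if and only if it has a shift groupoid of finite type. In particular, Thiagarajan's conjecture holds for thin event structures that are strongly regular or whose residuals have finite automorphism groups.*

This strengthens the positive result of [CC1] and does not use Agol's theorem.

**Theorem D.** *Given a finite directed nonpositively curved square complex with a base vertex, it is undecidable whether its event structure is the unfolding of a finite net.*

Two events are *co-initial* if some configuration enables both. An event structure is *confusion-free* if "equal, or co-initial and in conflict" is an equivalence relation, and equivalent events have the same strict predecessors.

**Theorem E.**

1. *There are $2^{\aleph_0}$ pairwise non-isomorphic regular event structures with hyperbolic domains. Hence all but countably many of them are neither unfoldings of finite nets nor strongly regular.*
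2. *There is a confusion-free regular event structure that is not the unfolding of any finite net.*

The main work is the implication (3)⇒(1) of Theorem A, in §4. It adapts the bounded time-stamps of [Zi, MS] to a setting with no processes and no alphabet. The missing names come from colour reduction in the style of Cole–Vishkin [CV] and Linial [Li].

## 2. Preliminaries

Write $[e)=[e]\setminus\{e\}$ and $c+e=c\cup\{e\}$. If $c\subseteq d$, then $E/d\subseteq E/c$, and
$$Q(c,d)=\{e\in E/d:\ [e]\cap d\subseteq c\}.\tag{1}$$
Finitely many pairwise concurrent events are all enabled at the union of their strict pasts. So if the degree is at most $n$, every configuration has at most $n$ maximal events.

A labelling $\lambda:E\to\Sigma$, with $\Sigma$ finite, is *nice* if distinct co-initial events have distinct labels. It is *regular* if there are finitely many residuals up to label-preserving isomorphism. A nice labelling is a *trace labelling* if the relation
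$$I=\{(\lambda e',\lambda f'):e'\parallel f'\}$$
contains no pair $(\lambda e,\lambda f)$ such that either $e$ is maximal in $[f)$, or $e,f$ are co-initial and in conflict.

**Thiagarajan's theorem** [Th, Theorem 1]. *An event structure is the unfolding of a finite safe net if and only if it has a regular trace labelling.*

**Nets.** A finite net has finitely many places and transitions, and a finite initial marking. Each transition $t$ has a nonempty finite input multiset $\mathrm{Pre}(t)$ and a finite output multiset $\mathrm{Post}(t)$. The net is *bounded* if it has finitely many reachable markings. It is *safe* if these have at most one token per place. A *folding* maps places to places and transitions to transitions, preserving $\mathrm{Pre}$, $\mathrm{Post}$ and the initial marking.

We use the standard unfolding [En; HW; LP, §4.1]. Let $X$ be a finite set of *conditions* labelled by places. A *co-set* is a set of pairwise concurrent conditions. The occurrence net $U(X)$ is generated from $X$ by one rule: for every transition $t$ and co-set $Y$ labelled by $\mathrm{Pre}(t)$, there is exactly one event $e=(Y,t)$. It has inputs ${}^\bullet e=Y$ and fresh outputs $e^\bullet=\{(e,p,i):0\le i<\mathrm{Post}(t)(p)\}$. Conflict is inherited from distinct events that share an input.

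Taking $X$ to be the initial tokens gives $U(N)$, whose events form $E(N)$. Let $\mathrm{cut}(c)$ be the set of conditions that are initial or produced by $c$, and are not consumed by $c$. We use three standard facts:

* The cuts represent exactly the reachable markings.
* The co-sets are the subsets of cuts.
* $E(N)/c$ is the event structure of $U(\mathrm{cut}(c))$.

A bounded net has cuts of bounded size, so its unfolding has finite degree. This gives (1)⇒(2) in Theorem A.

## 3. From nets to groupoids

**Proposition 1.** *Let $N$ be a finite net such that $E=E(N)$ has degree at most $n$. Then $E$ has a shift groupoid of finite type and finite concurrent index that preserves transition names.*

*Proof.* Let $L(c)$ be the set of conditions in $\mathrm{cut}(c)$ that some event of $E/c$ consumes. Then $E/c$ is the event structure of $U(L(c))$.

We first bound $|L(c)|$. Let $w$ be the largest input multiplicity in $N$. Suppose that $L(c)$ contains a condition labelled $p$, and that $\mathrm{cut}(c)$ contains $k$ conditions labelled $p$. Choose a minimal $f\in E/c$ that consumes one of them. All $k$ are still present at $c\cup[f)$. Replacing one such input of $f$ by any of those it does not consume gives another enabled event. Hence $k-w+1\le n$, and $|L(c)|$ is bounded.

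A place-preserving bijection $L(c)\to L(c')$ induces an isomorphism $U(L(c))\to U(L(c'))$ by renaming. Let $G(c,c')$ consist of the resulting isomorphisms of event structures. Such a renaming $g$ maps $L(c\cup x)$ onto $L(c'\cup gx)$, and its restriction is induced by that bijection. So $G$ is a shift groupoid. It has finite type because $|L(c)|$ is bounded.

An event of $E/d$ lies above no event of $d\setminus c$ exactly when all conditions of $\mathrm{cut}(d)$ below it belong to $\mathrm{cut}(c)$. Thus $Q(c,d)$ is the set of events of $U(L(c)\cap L(d))$.

Suppose that $L(c)\cap L(d)=L(c)\cap L(d')$, and that $L(d)$ and $L(d')$ carry the same multiset of places. Extend the identity on the intersection to a place-preserving bijection $L(d)\to L(d')$. This shows $d\approx_c d'$. So $\approx_c$ has finitely many classes. ∎

This proves (2)⇒(3).

## 4. From groupoids to safe nets

**Proposition 2.** *Let $E$ have degree at most $n$ and a shift groupoid $G$ of finite type and finite concurrent index. Let $\ell$ be a finite labelling preserved by $G$, for instance a constant one. Then $E$ has a regular trace labelling $\lambda$ such that $\lambda(e)$ determines $\ell(e)$.*

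Assume that $E$ is nonempty. We first choose coordinates on every residual so that a finite automaton can compute the changes of coordinates. We then use the coordinates to name events.

### 4.1 Charts, transports and views

Choose representatives $r_1,\dots,r_q$ of the orbits of $G$. Regard the *models* $M_i=E/r_i$ as disjoint. A *chart* at $c$ is an element of some $G(c,r_i)$. Each configuration has finitely many charts.

Given charts $\theta$ at $c$ and $\theta'$ at $d\supseteq c$, their *transport* is the partial injection
$$\theta(e)\mapsto\theta'(e),\qquad e\in Q(c,d).$$
Its source and target models are part of its data.

**Lemma 3.** *There are finitely many transports.*

*Proof.* Applying $\theta$ and its restrictions, we may assume that $c=r_i$ and $\theta$ is the identity. Suppose that $g$ witnesses $d\approx_c d'$. Then the chart $\theta'g^{-1}$ at $d'$ gives the same transport. So we may take $d$ from a finite set of representatives, each of which has finitely many charts. ∎

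Let $K$ be the number of transports. Define the *views* and *secondary views* of a configuration $d$ by
$$V(d)=\{d\cap[e]:e\in E/d\},\qquad V^2(d)=\bigcup_{u\in V(d)}V(u).$$

**Lemma 4.** *We have $|V(d)|\le K$, $|V^2(d)|\le K^2$ and $V(d)\subseteq V^2(d)$. If $c\subseteq d$ and $w\in V^2(d)$, then $w\cap c\in V^2(c)$.*

*Proof.* By (1), a view $v$ is the union of the sets $[e]\cap d$ over $e\in Q(v,d)$. So $Q(v,d)$ determines $v$. In a fixed chart at $d$, this set is the image of a transport. This gives both bounds.

If $u=d\cap[e]$ with $e\in E/d$, then $e\in E/u$ and $u=u\cap[e]$. Hence $u\in V(u)\subseteq V^2(d)$.

Finally, let $w=u\cap[f]$, with $u$ as above and $f\in E/u$. Since $e\in E/c$, we have $u\cap c\in V(c)$. Since $f\in E/(u\cap c)$, we have $w\cap c\in V(u\cap c)$. ∎

### 4.2 Coding runs by words

Let $A$ be the finite set of minimal events of the models. Call its elements *letters*, and order it linearly. For each letter $a\in M_i$, fix a chart $s_a$ at $r_i+a$. In compositions, maps are restricted as needed.

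A *run* $\rho$ is a finite sequence of distinct events whose prefixes are all configurations. Write $\bar\rho$ for its set of events, and $\rho|u$ for its subsequence on $u\subseteq\bar\rho$. Fix a chart $\theta_\varepsilon$ at $\varnothing$, and define a chart $\theta_\rho$ at $\bar\rho$ by
$$\theta_{\rho e}=s_a\theta_\rho,\qquad a=\theta_\rho(e).$$
The successive letters $a$ form the *code* of the run. We identify the positions of the code with the events of the run. Two runs of the same configuration may give different charts.

Consider a finite-valued function of a run $\rho$ and of some elements and subsets of $\bar\rho$. Call it *definable* if each of its fibres is defined by a monadic second-order (MSO) formula on the code. By the Büchi–Elgot–Trakhtenbrot theorem, this is equivalent to being computed by a finite automaton that reads the code with the arguments marked.

**Lemma 5.**

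(a) *The property "$u\subseteq\bar\rho$ is a configuration" is definable. For such $u$, the letters of the code of $\rho|u$ are definable, and so is the transport $T(\rho,u)$ from $\theta_{\rho|u}$ to $\theta_\rho$.*

(b) *Let $e$ be maximal in $\bar\rho$, and let $\rho-e$ be $\rho$ with $e$ deleted. Then the letter $a=\theta_{\rho-e}(e)$ and the map $h=\theta_\rho\theta_{\rho-e}^{-1}$ are definable.*

*Proof.* (a) After a prefix $\pi$, the automaton stores $T=T(\pi,v)$, where $d=\bar\pi$ and $v=u\cap d$. By Lemma 3 there are finitely many states. Let the next event be $e$, with letter $a$.

Suppose $e\notin u$. Then $Q(v,d+e)=Q(v,d)\cap Q(d,d+e)$. The new state is $T$ followed by the restriction of $s_a$ to the events concurrent with $a$.

Suppose $e\in u$. Then $v+e$ is a configuration exactly when $e\in Q(v,d)$, that is, when $a$ is in the image of $T$. If it is not, the automaton rejects. If it is, then $b=T^{-1}(a)$ is the next letter in the code of $\rho|u$. By (1),
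$$Q(v+e,d+e)=Q(v,d)\cap E/(d+e),$$
so the new state is $s_aTs_b^{-1}$.

(b) For each prefix $\pi$ containing $e$, store $a=\theta_{\pi-e}(e)$ and $h=\theta_\pi\theta_{\pi-e}^{-1}$. If $a\in M_i$, then $h$ is a chart at $r_i+a$, so there are finitely many states. Just after $e$, the state is $(a,s_a)$, where $a$ is the letter of $e$. On a later letter $b$, put $b'=h^{-1}(b)$ and move to $(s_{b'}(a),\,s_bhs_{b'}^{-1})$. ∎

The causal order on $\bar\rho$ is therefore definable: $e\le f$ exactly when every configuration in $\bar\rho$ that contains $f$ contains $e$. Also, a definable function remains definable when evaluated on $\rho|u$ for a variable configuration $u$. To see this, restrict the quantifiers to $u$ and substitute the letters given by (a).

### 4.3 One chart for each configuration

For a configuration $d$, build a run $\sigma_d$ using a stack. At the start and after each step, push the events of $d$ that have just become enabled. Sort them by their letters in the chart of the run built so far, with the least on top. Then pop the top event and append it to the run.

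This lists all of $d$. Put $\theta_d=\theta_{\sigma_d}$. This chart depends only on $d$.

**Lemma 6.** *The element $\gamma(\rho)=\theta_{\bar\rho}\,\theta_\rho^{-1}$ of the finite set $\bigsqcup_iG(r_i,r_i)$ is definable.*

*Proof.* Let $d=\bar\rho$. The procedure defines an ordered forest on $d$. Its roots are the events pushed at the start, and the children of $p$ are the events pushed just after $p$ is appended. The run $\sigma_d$ is the preorder traversal of this forest. We guess the forest and verify it in MSO.

Consider ordered forests on $d$ with at most $n$ roots and at most $n$ children per node, in which the parent of each non-root $e$ is maximal in $[e)$. Such a forest is specified by two bounded numbers at each event $e$. One is its rank among its siblings. The other is the rank of its parent among the maximal events of $[e)$, in the order of $\rho$, or $0$ for a root. So MSO can quantify over these forests and define their preorder $\prec$.

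Let $\sigma^p$ list the set $u_p=\{g:g\preceq p\}$ in preorder. A forest is the one built by the procedure if and only if the following hold.

1. The order $\prec$ extends the causal order.
2. The roots are the minimal events of $d$, and the parent of any other $e$ is the $\prec$-last event of $[e)$.
3. The roots are sorted by $\theta_\varepsilon$, and the children of each $p$ are sorted by $\theta_{\sigma^p}$.

Indeed, conditions 1 and 2 say that the children of $p$ are exactly the events of $d$ that become enabled when $p$ is appended. With condition 3, induction shows that the traversal follows the stack procedure. The converse is immediate.

Conditions 1 and 2 are definable. To check condition 3, also guess at each $p$ the element
$$\gamma_p=\theta_{\sigma^p}\,\theta_{\rho|u_p}^{-1}.$$
Let $e$ be the $\prec$-successor of $p$. Apply Lemma 5(b) to $\rho|u_e$ and $e$, obtaining $(a,h)$. Then
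$$\gamma_e=s_{\gamma_p(a)}\,\gamma_p\,h^{-1}.$$
The same equation holds for the first event, with the identity in place of $\gamma_p$. These equations are definable, and they force all the guesses to be correct.

For a child $f$ of $p$, we have $\theta_{\sigma^p}(f)=\gamma_p(\theta_{\rho|u_p}(f))$. This is definable by Lemma 5(b) applied to $\rho|(u_p+f)$. Roots are treated in the same way, with $\varnothing$ in place of $u_p$. So condition 3 is definable. Finally, $\gamma(\rho)=\gamma_p$ for the $\prec$-last event $p$. ∎

Write $\tau(c,d)$ for the transport from $\theta_c$ to $\theta_d$.

**Corollary 7.** *For configurations $c\subseteq d\subseteq\bar\rho$, the following are definable: $\tau(c,d)$; the letter $\theta_c(g)$ of an event $g\in\bar\rho$ enabled at $c$; and the relations $c\in V(d)$ and $c\in V^2(d)$.*

*Proof.* We have $\tau(c,d)=\gamma(\rho|d)\,T(\rho|d,c)\,\gamma(\rho|c)^{-1}$ and $\theta_c(g)=\gamma(\rho|c)(\theta_{\rho|c}(g))$.

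By (1), $c\in V(d)$ exactly when $Q(c,d)$ is not covered by the sets $Q(c',d)$ with $c'\subsetneq c$. Read in the chart $\theta_d$, this depends only on $\tau(c,d)$ and on the set of transports $\{\tau(c',d):c'\subsetneq c\}$. Both are definable. The relation $c\in V^2(d)$ needs one more set quantifier. ∎

### 4.4 Naming the events

We give each event a *name* $\mu(e)=(\alpha(e),\beta(e))$ in $\{0,\dots,nK^2\}\times\{1,\dots,m\}$, where $m$ is chosen below. The *colour* $\mathrm{col}(c)$ of a configuration is the set of names of its maximal events.

Let $P(e)$ be the set of events that are maximal in some member of $V^2([e))$. Then $P(e)\subseteq[e)$ and $|P(e)|\le nK^2$. Define $\alpha(e)$ recursively as the least number outside $\alpha(P(e))$.

**Lemma 8.** *Suppose that $\mu$ is defined on a configuration $d$ and gives distinct names to concurrent events of $d$. Then $\mathrm{col}$ is injective on $V^2(d)$.*

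*Proof.* Take distinct $w,w'\in V^2(d)$, say with $w\not\subseteq w'$. Some maximal event $g$ of $w$ lies outside $w'$. Let $g'$ be any maximal event of $w'$. Then $g'\parallel g$ or $g'<g$.

In the first case, $\mu(g')\ne\mu(g)$ by hypothesis. In the second case, $g'$ is maximal in $w'\cap[g)$, which belongs to $V^2([g))$ by Lemma 4. So $g'\in P(g)$ and $\alpha(g')\neq\alpha(g)$. Hence $\mu(g)$ lies in $\mathrm{col}(w)$ but not in $\mathrm{col}(w')$. ∎

Let $C_m$ be the set of possible colours, that is, of sets of at most $n$ names. For large $m$ there are functions $h_1,\dots,h_m:C_m\to A$ with the following property:

> Every partial function from $C_m$ to $A$, defined on at most $K$ points, extends to some $h_i$.

Indeed, there are at most $(|C_m||A|+1)^K$ such partial functions, and this bound is polynomial in $m$. Independent uniformly random $h_i$ all miss a given one with probability at most $(1-|A|^{-K})^m$. A union bound proves the claim. Fix such $m$ and $h_1,\dots,h_m$.

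For $c\in V([e))$, let $\mathrm{side}(c,e)$ be the least letter $\theta_c(g)$, where $g$ ranges over the events of $[e]$ enabled at $c$. Define $\beta(e)$ as the least $i$ such that
$$h_i(\mathrm{col}(c))=\mathrm{side}(c,e)\qquad\text{for all }c\in V([e)).\tag{2}$$

**Lemma 9.** *This recursion defines a nice labelling $\mu$. The name $\mu(e)$ of an event $e$ of a run is definable.*

*Proof.* Let $e\ne f$ be co-initial, and put $c=[e]\cap[f]$. Then $f\in E/[e)$ and $c=[e)\cap[f]$. The same holds with $e$ and $f$ exchanged, so
$$c=[e)\cap[f)\in V([e))\cap V([f)).\tag{3}$$
The sets $[e]\setminus c$ and $[f]\setminus c$ are disjoint, so $\mathrm{side}(c,e)\ne\mathrm{side}(c,f)$. By (2), $\beta(e)\neq\beta(f)$ whenever both are defined.

Now suppose that $\mu$ is defined on $[e)$. Concurrent events are co-initial, so Lemma 8 applies to $[e)$. Thus (2) prescribes a partial function on at most $K$ colours, and $\beta(e)$ exists. By induction, $\mu$ is defined everywhere and is nice.

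To define $\mu$ on a run, guess a name at each position and check the recursions for $\alpha$ and $\beta$. The checks at $e$ involve only configurations inside $[e]$, and are definable by Corollary 7. They have exactly one solution. ∎

### 4.5 Proof of Proposition 2

Let $\lambda(e)$ consist of the following finite data:

* $\ell(e)$, $\mu(e)$ and $\mathrm{col}([e))$;
* the colours of the members of $V([e))$, ordered by inclusion of those members;
* the map $\mathrm{col}(c)\mapsto\tau(c,[e])$, for $c\in V([e))$.

This labelling is nice. It is definable by Corollary 7 and Lemma 9, because the letter of $e$ determines $\ell(e)$.

*Regularity.* Some deterministic finite automaton computes, from the code of a run, the label of its last event. Suppose that $\rho$ and $\rho'$ reach the same state and that their charts have the same model. The isomorphism $\theta_{\rho'}^{-1}\theta_\rho$ sends each continuation of $\rho$ to a continuation of $\rho'$ with the same letters. It therefore preserves $\lambda$. So there are finitely many labelled residuals.

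It remains to check the trace condition. Suppose that $e'\parallel f'$, $\lambda(e)=\lambda(e')$ and $\lambda(f)=\lambda(f')$.

*The event $e$ is not maximal in $[f)$.* Otherwise $\mu(e')\in\mathrm{col}([f))=\mathrm{col}([f'))$. So some maximal event $g$ of $[f')$ has $\mu(g)=\mu(e')$. Since $e'\parallel f'$, neither $e'\le g$ nor $e'\#g$ holds. Since $\mu$ is nice, $g$ is not concurrent with $e'$. Hence $g<e'$. Then $g$ is maximal in $[e')\cap[f')$, which lies in $V([e'))$ by (3). So $g\in P(e')$, contradicting $\alpha(g)=\alpha(e')$.

*If $e,f$ are co-initial, they are concurrent.* Let $d$ enable both. Then $[e),[f)\in V(d)$, so $V([e))\cup V([f))\subseteq V^2(d)$. By Lemma 8, the view colours common to $\lambda(e)$ and $\lambda(f)$ are exactly the colours of the members of $V([e))\cap V([f))$. By (3), the largest such member is $c=[e]\cap[f]$.

The two labels therefore determine $\mathrm{col}(c)$, and with it $\tau(c,[e])$ and $\tau(c,[f])$. The same argument applies to $e',f'$ and $c'=[e']\cap[f']$. Hence
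$$\tau(c,[e])=\tau(c',[e']),\qquad \tau(c,[f])=\tau(c',[f']).$$

Work in the common source model of these transports. Put $x=\theta_c([e]\setminus c)$ and $y=\theta_c([f]\setminus c)$, and define $x',y'$ likewise. Write $z^\perp$ for the set of events of the model concurrent with all of $z$. Comparing the domains of the transports gives $x^\perp=x'^\perp$ and $y^\perp=y'^\perp$.

Since $e'\parallel f'$, no event of $[e']\setminus c'$ conflicts with, or is comparable to, an event of $[f']\setminus c'$. So $y'\subseteq x'^\perp=x^\perp$. It follows that $x\subseteq y'^\perp=y^\perp$, and hence $e\parallel f$. ∎

**Proof of Theorem A.** Proposition 2 and Thiagarajan's theorem give the remaining implication (3)⇒(1).

For the last assertion, note that enlarging a groupoid only coarsens $\approx_c$. So (3) implies that $E$ is regular and that its full groupoid has finite concurrent index. Conversely, if $E$ is regular and its residuals have finite automorphism groups, the full groupoid has finite type. ∎

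## 5. Bounded nets: proof of Theorem B

We use two results on asynchronous automata. Suppose that each letter $a$ of a finite alphabet has a nonempty set $\mathrm{loc}(a)$ of *processes*, from a finite set. A deterministic asynchronous automaton has a finite local state for each process. The letter $a$ reads and changes only the states in $\mathrm{loc}(a)$, and acceptance depends on the global state.

The positions of a word are partially ordered by the transitive closure of "occurs earlier and shares a process". The *past* of a process is the down-set of its last position, or is empty if there is none. The local state of a process depends only on its past.

* **Zielonka's theorem** [Zi]. Every regular language that is closed under swapping adjacent letters with disjoint locations is accepted by a deterministic asynchronous automaton.
* **The gossip theorem** [MS; see also AGSW, Theorem 34]. There is a deterministic asynchronous automaton with the following property. For any nonempty set $R$ of processes and any process $q$, the local states of $R$ determine a member of $R$ whose past contains every $q$-position in the union of the pasts of $R$.

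**Colouring the conditions.** For each place of $N$, add a *probe* transition that consumes one token from it and produces nothing. The new net $N^+$ is bounded. Its unfolding is $U(N)$ together with one probe event $\hat b$ for each condition $b$.

By Propositions 1 and 2, $E(N^+)$ has a regular nice labelling $\lambda$ that determines transition names. Put $\kappa(b)=\lambda(\hat b)$. Then $\kappa(b)$ determines the place of $b$. Also, $\kappa$ is injective on every cut, because the probes of a cut are co-initial.

Give an event $e$ of $U(N)$ with transition $t$ the letter
$$a(e)=(t,\kappa({}^\bullet e),\kappa(e^\bullet)),\qquad \mathrm{loc}(a(e))=\kappa({}^\bullet e\cup e^\bullet).$$
Let $L$ be the language of words spelled by runs of $E(N)$.

Suppose that $d$ enables $e$. The inputs of $e$ correspond to the probes enabled at $d$ that conflict with $e$. Its outputs correspond to the probes enabled at $d+e$ that lie above $e$. So isomorphisms of $\lambda$-labelled residuals preserve these letters, and $L$ is regular.

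If $e\parallel f$, any condition adjacent to $e$ and any condition adjacent to $f$ are distinct and lie in a common cut. So concurrent events have disjoint locations. On the other hand, an event shares a condition with each of its immediate predecessors. Thus the partial order of a word of $L$ is the causal order of its run, and Zielonka's theorem applies to $L$.

Take the product of the resulting automaton with the gossip automaton. Let $z(c)$ be its global state after any run of $c$. Write ${\downarrow}b$ for the set of events below a condition $b$, and put
$$\eta(b)=(\kappa(b),z({\downarrow}b)).$$

**Claim.** *For a nonempty co-set $X$, the set $\eta(X)$ determines $z(c)$, where $c=\bigcup_{b\in X}{\downarrow}b$.*

Let $b\in X$ and $g\in c\setminus{\downarrow}b$. Since $X\subseteq\mathrm{cut}(c)$, the event $g$ neither consumes nor produces $b$. The cut of ${\downarrow}b\cup[g)$ contains $b$ and ${}^\bullet g$. The cut of ${\downarrow}b\cup[g]$ contains $b$ and $g^\bullet$. So $\kappa(b)\notin\mathrm{loc}(a(g))$.

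The producer of $b$, if there is one, does involve the process $\kappa(b)$. Hence the past of $\kappa(b)$ in $c$ is ${\downarrow}b$, and its local state can be read from $\eta(b)$. For any process $q$, the gossip states of $\kappa(X)$ now select some $b\in X$ such that ${\downarrow}b$ contains all $q$-events of $c$. The state of $q$ in $z(c)$ equals its state in $z({\downarrow}b)$. This proves the claim.

**The safe net.** The places of $N'$ are the values of $\eta$. Its transitions are the triples $(t,\eta({}^\bullet e),\eta(e^\bullet))$, where $e$ is an event with transition $t$. The last two components are the inputs and outputs. The initial marking is $\eta(\mathrm{cut}(\varnothing))$. This net is finite, and forgetting the decorations gives a folding $N'\to N$.

We check that $U(N)$, with these labels, obeys the generating rule for $U(N')$. Let $e$ have transition $t$, and let $X$ be a co-set with $\eta(X)=\eta({}^\bullet e)$. There is exactly one event $e'=(X,t)$. We must show that $\eta(e'^\bullet)=\eta(e^\bullet)$.

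By the claim, $z([e'))=z([e))$. So a word of $[e')$ followed by $a(e)$ lies in $L$. Since $\kappa$ is injective on cuts, a letter determines at most one enabled event. Hence this last letter is spelled by $e'$, and $a(e')=a(e)$. It follows that $z([e'])=z([e])$, and so $\eta(e'^\bullet)=\eta(e^\bullet)$.

Therefore $U(N')\cong U(N)$ over $N$. The net $N'$ is safe because $\eta$ is injective on cuts. ∎

## 6. Thin event structures and undecidability

The distance between two configurations in the domain is the size of their symmetric difference. Suppose that $x,y$ are mutually concurrent configurations of $E/c$, each of size $k$. Then $c$, $c\cup x$, $c\cup x\cup y$, $c\cup y$ form a quadrilateral with sides $k$ and diagonals $2k$. Gromov's four-point condition bounds $k$. So event structures with hyperbolic domains are thin.

**Lemma 10.** *If $E$ is thin and has finite degree, every shift groupoid with finitely many orbits has finite concurrent index.*

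*Proof.* By finite degree, each residual has finitely many configurations of size at most $\delta$. Fix $c$. Only finitely many $d\supseteq c$ satisfy $|d\setminus c|\le\delta$.

For any other $d$, thinness shows that each $e\in Q(c,d)$ satisfies $|[e]\setminus c|=|[e]\setminus d|\le\delta$. So $Q(c,d)$ lies in a fixed finite set, and a chart $\theta$ at $d$ maps it into a fixed finite subset of a model. There are thus finitely many possibilities for the model and the restriction of $\theta$ to $Q(c,d)$. If $(d,\theta)$ and $(d',\theta')$ give the same data, then $\theta'^{-1}\theta$ witnesses $d\approx_c d'$. ∎

**Proof of Theorem C.** Combine Lemma 10 with Theorem A. For a strongly regular event structure, the deck transformations, restricted to futures of vertices, form a shift groupoid with finitely many orbits and trivial groups $G(c,c)$. For a regular event structure whose residuals have finite automorphism groups, use the full groupoid. ∎

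**Proof of Theorem D.** We use a variant of the tile complexes of [CC1]. A finite set $W$ of Wang tiles is *4-way deterministic* if, for each of the four corners, the colours of the two sides at that corner determine at most one tile. Lukkarila [Lu] proved that it is undecidable whether such a set tiles the plane.

Given a nonempty such $W$, form a complex with one vertex, one loop for each horizontal colour, one loop for each vertical colour, and one square for each tile. Direct the edges rightwards and upwards. The link of the vertex is a simple bipartite graph, so the complex is nonpositively curved. Subdivide each square into four, and attach $i$ outgoing pendant edges at the centre of the $i$-th tile.

In the universal cover, the future of a lift of the original vertex is the domain of a strongly regular event structure $E_W$ [CC1]. The residual at a tile centre identifies the tile: count the enabled events after which nothing is enabled.

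*If $W$ does not tile the plane, then $E_W$ is the unfolding of a finite net.* By compactness, some $k\times k$ square cannot be tiled. Two mutually concurrent configurations of size $2k+1$ in a residual would span a directed grid of small squares in the cover. That grid would contain a tiled $k\times k$ block. So $E_W$ is thin, and Theorem C applies.

*If $W$ tiles the plane and $E_W$ is the unfolding of a finite net, then $W$ has a doubly periodic tiling.* Lift a tiled quadrant to the cover, starting at the base vertex. Its subdivided vertices give configurations $c_{i,j}$, for $i,j\ge0$. Opposite sides of a square add the same event, so
$$c_{i,j}=c_{i,0}\cup\{y_1,\dots,y_j\},$$
where the events $y_j$ do not depend on $i$.

By Theorem A and Thiagarajan's theorem, $E_W$ has a regular nice labelling. Choose odd $i<i'$ and a label-preserving isomorphism $E_W/c_{i,0}\to E_W/c_{i',0}$. By niceness and induction on $j$, it fixes every $y_j$. So $E_W/c_{i,j}\cong E_W/c_{i',j}$ for all $j$. Taking $j$ odd shows that two columns of tiles coincide. In the strip between them, two rows coincide. The enclosed rectangle gives a doubly periodic tiling.

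Now suppose that we could decide whether $E_W$ is the unfolding of a finite net. If it is not, then $W$ tiles the plane. If it is, search in parallel for an untileable square and for a doubly periodic tiling. One search must succeed. This would decide Lukkarila's problem. ∎

The same proof shows that the existence of a regular nice labelling is undecidable.

## 7. The counterexamples: proof of Theorem E

### 7.1 Hyperbolic domains

We place two interchangeable strands along each level of a hyperbolic sector. The way they end stores one bit per level, and no proper residual sees both ends.

**The sector.** Let $D$ be the graph with vertices $(n,k)$, for integers $n\ge0$ and $|k|<2^n$, and edges
$$(n,k)\to(n+1,2k+\epsilon),\qquad\epsilon\in\{-1,0,1\}.$$
Two consecutive vertices of a level have one common parent and one common child. Fill each resulting 4-cycle with a square.

Drawing $(n,k)$ at $(k/2^n,n)$ gives a plane graph whose bounded faces are these squares. So the complex is simply connected. The link is a path at the root and at the two extreme vertices of each level. At every other vertex it is a 4-cycle if $k$ is even, and a 5-cycle if $k$ is odd.

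The complex is therefore CAT(0), and $D$ is a median graph [Ch1]. Every rooted median graph is the domain of an event structure [BC]. Let $B$ be the event structure whose domain is $D$, rooted at $(0,0)$. We identify vertices with configurations of $B$.

The top vertex of each square has a 5-cycle as its link. So $D$ contains no grid of $3\times3$ squares, since all four corners of the central square would have a 4-cycle in their links. A median graph without arbitrarily large isometric square grids is hyperbolic [CDEHV, Ha]. Hence $D$ is hyperbolic.

**The strands.** The edges from level $n$ to level $n+1$ with $\epsilon=\pm1$ form a zigzag path $z_1,\dots,z_{m_n}$, where $m_n=2(2^{n+1}-1)$. Fix $J\subseteq\mathbb N$. On this zigzag put two *strands*:

* if $n\in J$, along $z_1,\dots,z_{m_n}$ and along $z_2,\dots,z_{m_n-1}$;
* if $n\notin J$, along $z_1,\dots,z_{m_n-1}$ and along $z_2,\dots,z_{m_n}$.

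For each strand and each of its edges $a\subset b$, add to $B$ a new maximal event, called a *hair* (compare [CC2]). It lies above exactly the events of $a$. Among the events of $B$, it conflicts with exactly those outside $b$. Two distinct hairs are concurrent if they are consecutive on one strand, and are in conflict otherwise. Call the result $E_J$.

Conflict is hereditary. First, an event of $B$ that conflicts with an event of $a$ lies outside $b$. Second, concurrent hairs on edges $a\subset b$ and $a'\subset b'$ share a vertex. So $a'\subseteq b$, and the first hair conflicts with no predecessor of the second.

A configuration of $E_J$ is a vertex $v$ of $D$ together with at most two mutually concurrent hairs on edges incident to $v$. So the degree is at most $11$. The graph $D$ embeds isometrically in the domain, and every configuration is within distance $2$ of it. Hence the domain is hyperbolic.

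**Regularity.** If a configuration contains a hair on $a\subset b$, all its extensions have vertex $a$ or $b$. Such residuals have bounded size, so they have finitely many isomorphism types.

Now consider a vertex $v=(l,k)$ other than the root. Its future cone is isomorphic to $D$ through $(l+r,2^rk+j)\mapsto(r,j)$. The residual $E_J/v$ consists of $B/v$ and the hairs whose edges end in this cone. The relations between such a hair and $B/v$ are determined by the pair $(a\cup v,b)$, which is the part of its edge inside the cone.

The zigzag edges that end in the cone are:

* those inside the cone;
* one entering each left boundary vertex above $v$, unless $v$ is leftmost in its level;
* one entering each right boundary vertex above $v$, unless $v$ is rightmost;
* those ending at $v$.

In the coordinates of the cone, this pattern depends only on whether $v$ is leftmost, rightmost, another odd vertex, or even.

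The cone never contains both extreme vertices of a level. So on each zigzag the residual sees two parallel strands. They cover the same edges, except that one of them omits the first edge if $v$ is leftmost, or the last edge if $v$ is rightmost. After exchanging the two strands on individual zigzags, this description does not depend on $J$. Hence these residuals have at most four isomorphism types, and $E_J$ is regular.

**Recovering $J$.** Every event of $B$ lies below a hair, so the hairs are exactly the maximal events. The components of their concurrency graph are the nonempty strands. All the numbers $m_n$ are even and distinct. So a component with $m_n-1$ vertices exists exactly when $n\notin J$.

Thus the $E_J$ are pairwise non-isomorphic. There are only countably many finite nets and finite complexes. This proves Theorem E(1). ∎

Neither finiteness requirement in Theorem A(3) can be dropped. The strongly regular counterexample of [CC1] has a groupoid of finite type. By Lemma 10, the full groupoid of every $E_J$ has finitely many orbits and finite concurrent index. For the $E_J$ that do not come from finite nets, the obstruction is therefore the infinite symmetry of the residuals.

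### 7.2 A confusion-free example

For $p\in\{2,3\}$, define a tree $T_p$ with root $\mathbb Z$. Its internal nodes are the cosets $X=a+p^m\mathbb Z$, for $m\ge0$. The children of $X$ are its $p$ subcosets modulo $p^{m+1}$ and a leaf $X^*$, meaning "stop at $X$". Regard the nodes as events, with incomparable nodes in conflict.

Put $T_2$ and $T_3$ in parallel. For cosets $X\in T_2$ and $Y\in T_3$, the Chinese remainder theorem gives
$$X\cap Y=r+M\mathbb Z,\qquad 0\le r<M,$$
where $M$ is the product of the two moduli. If $2r\ge M$, add an event $f_{X,Y}$ above $X^*$ and $Y^*$, with only inherited conflicts. Call the result $F$.

The co-initial conflicts are exactly the pairs of siblings in the two trees. So $F$ is confusion-free. Its degree is $7$.

**Regularity.** A configuration consists of a path from the root in each tree, possibly empty, and possibly one event $f_{X,Y}$. Let $X,Y$ be the last cosets on the paths, taking $\mathbb Z$ for an empty path. Write $X\cap Y=r+M\mathbb Z$ as above.

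Taking preimages under $s\mapsto r+Ms$ identifies the subtrees rooted at $X$ and $Y$ with $T_2$ and $T_3$. Suppose that the preimages of subcosets $X'\subseteq X$ and $Y'\subseteq Y$ intersect in $s+M'\mathbb Z$, with $0\le s<M'$. Then $X'\cap Y'=(r+Ms)+MM'\mathbb Z$. So $f_{X',Y'}$ exists exactly when $2(r+Ms)\ge MM'$, that is, when
$$2s+\lfloor 2r/M\rfloor\ge M'.$$
The residual is therefore determined by finitely many data: the bit $\lfloor 2r/M\rfloor$; whether each path is empty, running or stopped; and whether $f_{X,Y}$ has occurred. So $F$ is regular.

**Infinite concurrent index.** Let $c$ consist of the two roots. Put $X_m=2^m\mathbb Z$ and $d_m=c\cup[X_m^*]$. Then $Q(c,d_m)$ is $T_3$ without its root. If $d_m\approx_c d_{m+k}$ in any shift groupoid, then for every $Y$ the event $f_{X_m,Y}$ exists exactly when $f_{X_{m+k},Y}$ does.

Given $k\ge1$, choose $n$ and an integer $s$ with $3^n/2\le 2^ks<3^n$. Let $Y=2^{m+k}s+3^n\mathbb Z$. The least nonnegative element of both $X_m\cap Y$ and $X_{m+k}\cap Y$ is $2^{m+k}s$. Its ratio to the modulus is $2^ks/3^n\ge\frac12$ in the first case, and $s/3^n<\frac12$ in the second. So $f_{X_m,Y}$ exists and $f_{X_{m+k},Y}$ does not.

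Thus the $d_m$ are pairwise inequivalent. By Proposition 1, $F$ is not the unfolding of a finite net. This proves Theorem E(2). ∎
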